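# A short proof that the Brownian convex hull is smooth in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexander and Eldan proved that the convex hull of a Brownian path in $\mathbb R^n$ almost surely has a unique supporting hyperplane at every boundary point. We give a short, self-contained proof. Every wedge lies in one of countably many explicit cones, which are non-convex when $n\ge3$. One Laplacian computation and a union bound show that the path, seen from one of its own points, never lies in any of these cones.

## 1. Introduction

Let $n\ge 2$, let $B$ be a standard Brownian motion in $\mathbb R^n$, and let
$$K=\operatorname{Conv}\{B_t:0\le t\le 1\}.$$

**Theorem** (Alexander and Eldan [1]). *Almost surely, $K$ has a unique supporting hyperplane at every point of its boundary.*

### Previous work

For $n=2$ the theorem was stated by Lévy [7] and proved by El Bachir [4]; see also Cranston, Hsu and March [3]. The planar case also follows from Evans's work on cone points [6]; see [8, Chapter 10].

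Eldan [5] asked whether the theorem holds in all dimensions, and Alexander and Eldan [1] proved that it does. To my knowledge, theirs is the only previous proof for $n\ge3$. It approximates $K$ by Poisson-sampled polytopes and shows that a singular point forces a pair of nearby facets with very different normals. It then bounds the expected number of such pairs, using a Campbell–Mecke formula, multiscale estimates for Brownian bridges in planar wedges, and a $2n$-dimensional singular integral.

The difficulty in higher dimensions is explained in [1]. By a *wedge* we mean a set
$$W=\{x\in\mathbb R^n:\langle x,\nu_+\rangle\ge0,\ \langle x,\nu_-\rangle\ge0\},$$
where $\nu_+,\nu_-$ are linearly independent unit vectors. Its *edge* is $\{\nu_+,\nu_-\}^\perp$. One must show that the path does not lie in $B_t+W$, simultaneously for all $t$ and all $W$. In the plane, it suffices to consider countably many wedges. For $n\ge3$ this reduction fails: there are uncountably many edges, and one wedge can contain another only if their edges coincide.

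### What is new

The contribution of this paper is a new proof of the full theorem. The reduction to countably many cases works in every dimension if wedges are enlarged to *non-convex* cones. We choose these cones so that their defining function also gives the required exit-time estimate. The proof needs no polytopes, Poisson processes, Brownian bridges or multiscale analysis, and it quotes no estimate for exit times from wedges or cones.

Two ideas in the proof are classical. The union bound in Lemma 3 is the usual first-moment argument for cone points [6, 8]. Controlling exit times by (super)harmonic majorants of $|x|^p$, as in Lemma 2, goes back to Burkholder [2]. Both lemmas are proved here in full.

Besides the basic properties of Brownian increments, we use only the following textbook facts [8]:

* Itô's formula.
* Planar Brownian motion started away from the origin almost surely never hits the origin.
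* Almost surely, $B$ is Hölder continuous on $[0,1]$ of every order less than $1/2$.

## 2. The proof

A *frame* is an orthonormal pair $(u,v)$ in $\mathbb R^n$. Given a frame and an integer $a\ge 2n+2$, define
$$\rho(x)=\sqrt{\langle x,u\rangle^2+\langle x,v\rangle^2},\qquad g(x)=a\langle x,u\rangle-2n\rho(x)+|x|,$$
and consider the cone
$$\Gamma(u,v,a)=\{x\in\mathbb R^n: g(x)\ge0\}.$$

Each term of $g$ has a purpose. The term $|x|$ makes the cone contain a conical neighbourhood of the edge $\{\rho=0\}$, which leaves room to perturb the frame. The term $-2n\rho$ makes the Laplacian negative. The linear term compensates for $-2n\rho$ on a given wedge without changing the Laplacian.

### Step 1. Countably many cones suffice

Fix a countable dense subset $\mathcal F$ of the set of frames.

**Lemma 1.** *Every wedge $W$ is contained in $\Gamma(u,v,a)$ for some $(u,v)\in\mathcal F$ and some integer $a\ge 2n+2$.*

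*Proof.* The vectors $\nu_++\nu_-$ and $\nu_+-\nu_-$ are nonzero and orthogonal. Hence $\nu_\pm=\alpha u_0\pm\beta v_0$ for some frame $(u_0,v_0)$ and some $\alpha,\beta>0$. Choose an integer $a\ge 2n(1+\alpha/\beta)+2$, and let $\rho_0,g_0$ be the functions associated with $(u_0,v_0,a)$.

For $x\in W$ we have $\beta|\langle x,v_0\rangle|\le\alpha\langle x,u_0\rangle$, so $\rho_0(x)\le(1+\alpha/\beta)\langle x,u_0\rangle$. Therefore $g_0(x)\ge|x|$ on $W$.

Let $\delta=1/(a+4n)$, and choose $(u,v)\in\mathcal F$ with $|u-u_0|\le\delta$ and $|v-v_0|\le\delta$. The functions $\rho,g$ associated with $(u,v,a)$ satisfy $|\rho(x)-\rho_0(x)|\le2\delta|x|$, and hence
$$|g(x)-g_0(x)|\le(a+4n)\delta|x|=|x|.$$
Thus $g\ge0$ on $W$. ∎

### Step 2. Brownian motion leaves each cone quickly

In Steps 2 and 3, fix $(u,v,a)$ and put
$$p=1+\frac1{4a^2},\qquad D_R=\{x: g(x)>0,\ |x|<R\}.$$
The essential feature of the next bound is that $p>1$.

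**Lemma 2.** *For every $R>0$ there is a constant $C$ with the following property. If $0<\varepsilon<R$ and $X$ is a Brownian motion started at $\varepsilon u$, then its exit time $\tau$ from $D_R$ satisfies*
$$\mathbb E\,\tau\le C\varepsilon^p.$$

*Proof.* Let $f(x)=g(x)+|x|$. This function vanishes at $0$ and is Lipschitz with constant $a+2n+2\le 2a$. On $\{\rho>0\}$ it is smooth, and there $\Delta|x|=(n-1)/|x|$ and $\Delta\rho=1/\rho\ge1/|x|$. So
$$\Delta f=\frac{2(n-1)}{|x|}-\frac{2n}{\rho}\le-\frac{2}{|x|}.$$
On $D_R$ we have $|x|<f(x)\le2aR$. On $D_R\cap\{\rho>0\}$, therefore, $f\Delta f\le-2$, while $(p-1)|\nabla f|^2\le1$. Since $1<p<2$, on this set
$$\Delta(f^p)=pf^{p-2}\bigl(f\Delta f+(p-1)|\nabla f|^2\bigr)\le-pf^{p-2}\le-c,\qquad c:=(2aR)^{p-2}.$$

For integers $m>1/\varepsilon$, let
$$\tau_m=\tau\wedge m\wedge\inf\{t:\rho(X_t)\le1/m\}.$$
Up to time $\tau_m$, the process $X$ stays in the compact set $\overline{D_R}\cap\{\rho\ge1/m\}$. On that set $f\ge1/m$, so $f^p$ is smooth in a neighbourhood of it. Itô's formula gives
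$$0\le\mathbb E\,f(X_{\tau_m})^p\le f(\varepsilon u)^p-\frac c2\,\mathbb E\,\tau_m\le(2a\varepsilon)^p-\frac c2\,\mathbb E\,\tau_m.$$
The process $\rho(X_t)$ is the modulus of a planar Brownian motion started at $(\varepsilon,0)$, so almost surely it never vanishes. Hence $\tau_m\uparrow\tau$, and monotone convergence proves the lemma with $C=2(2a)^p/c$. ∎

### Step 3. A fixed cone never contains the path

**Lemma 3.** *Almost surely, there is no $t\in[0,1]$ such that $B_s-B_t\in\Gamma(u,v,a)$ for all $s\in[0,1]$.*

*Proof.* Since $p>1$, we can fix $\gamma$ with $1/(2p)<\gamma<1/2$. For integers $N,R\ge2$, write $\varepsilon_N=N^{-\gamma}$. Let $A_{N,R}$ be the event that, for some $k\in\{1,\dots,N-1\}$,
$$\varepsilon_Nu+B_s-B_{k/N}\in D_R\quad\text{for all }s\in[0,1].\tag{1}$$

For fixed $k$, the processes $r\mapsto B_{k/N-r}-B_{k/N}$ and $r\mapsto B_{k/N+r}-B_{k/N}$ are independent Brownian motions, run for times $k/N$ and $1-k/N$ respectively. Applying Lemma 2 and Markov's inequality to each of them, and summing over $k$, we get
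$$\mathbb P(A_{N,R})\le\sum_{k=1}^{N-1}\frac{C\varepsilon_N^p}{k/N}\cdot\frac{C\varepsilon_N^p}{1-k/N}=2C^2N^{1-2p\gamma}\sum_{k=1}^{N-1}\frac1k.$$
For fixed $R$ this tends to $0$ as $N\to\infty$, because $2p\gamma>1$. By Fatou's lemma, almost surely,
$$\text{for every integer }R\ge2,\text{ the event }A_{N,R}\text{ fails for infinitely many }N.\tag{2}$$

Now take a path that satisfies (2) and is Hölder continuous of some order greater than $\gamma$. Suppose that, for some $t\in[0,1]$, we have $g(B_s-B_t)\ge0$ for all $s\in[0,1]$. For each $N$, choose $k\in\{1,\dots,N-1\}$ with $|t-k/N|\le1/N$. This is possible even if $t$ is $0$ or $1$. By Hölder continuity, $|B_t-B_{k/N}|=o(\varepsilon_N)$.

The function $g$ is $2a$-Lipschitz. Also, for all $x$ and all $\varepsilon>0$, the triangle inequality gives
$$g(x+\varepsilon u)\ge g(x)+(a-2n-1)\varepsilon\ge g(x)+\varepsilon.$$
Hence, for all large $N$ and all $s\in[0,1]$,
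$$g(\varepsilon_Nu+B_s-B_{k/N})\ge g(B_s-B_t)+\varepsilon_N-2a|B_t-B_{k/N}|>0.$$
If $R$ is an integer greater than $1+\operatorname{diam}K$, then also $|\varepsilon_Nu+B_s-B_{k/N}|<R$. So (1) holds for all large $N$, contradicting (2). ∎

### Proof of the theorem

Apply Lemma 3 to each of the countably many cones in Lemma 1. This shows that, almost surely,
$$\text{there is no wedge }W\text{ and no }t\in[0,1]\text{ with }B_s-B_t\in W\text{ for all }s\in[0,1].\tag{3}$$

Every boundary point of a convex set has at least one supporting hyperplane. Suppose that $z\in\partial K$ has two distinct ones. Their inward unit normals $\nu_+,\nu_-$ are linearly independent, and
$$\langle B_s-z,\nu_\pm\rangle\ge0\quad\text{for all }s\in[0,1].$$
Write $z=\sum_i\lambda_iB_{t_i}$ as a finite convex combination with all $\lambda_i>0$. For either sign, the sum $\sum_i\lambda_i\langle B_{t_i}-z,\nu_\pm\rangle$ is zero and has nonnegative terms. Hence $\langle B_{t_1}-z,\nu_\pm\rangle=0$. It follows that $\langle B_s-B_{t_1},\nu_\pm\rangle\ge0$ for all $s\in[0,1]$, contradicting (3). ∎

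## 3. Cone points

The consequence for cone points obtained in [1] also follows from (3).

**Corollary.** *Almost surely, there is no $t\in[0,1]$, $\delta>0$ and closed convex cone $\mathcal C$ with tip $0$, other than a half-space or $\mathbb R^n$, such that $B_s-B_t\in\mathcal C$ for all $s\in[0,1]$ with $|s-t|\le\delta$.*

*Proof.* By stationarity of increments and scaling, almost surely (3) holds with $[0,1]$ replaced by any nondegenerate subinterval with rational endpoints. Almost surely, too, the path does not lie in an affine hyperplane on any such interval, since $n$ independent nondegenerate Gaussian increments span $\mathbb R^n$.

A cone $\mathcal C$ as in the statement is an intersection of at least two distinct closed half-spaces whose boundaries contain $0$. It therefore lies in a wedge or in a hyperplane. Both cases are excluded by considering a rational interval that contains $t$ and lies in $[t-\delta,t+\delta]\cap[0,1]$. ∎
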